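\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\din}{\partial_{\mathrm{in}}}

\begin{document}

\title[Smooth Holography and Boundary Determination]
{On Smooth Holography and Boundary Determination for Manifolds with
Arbitrary Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundary values of smooth first integrals of a
non-trapping flow, under one transversality condition which holds for
every geodesic flow. We deduce Katz's conjecture on the smooth
holography of traversing flows. We also deduce that the scattering
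relation of a non-trapping Riemannian manifold determines the jet of
the metric at the boundary, with no assumption on convexity or on
conjugate points.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}

The contact of a flow with the boundary of a manifold has been studied
since the work of Morse \cite{morse} in 1929. An observer on the
boundary sees where a trajectory enters, where it leaves, and perhaps
how long it travels. For a geodesic flow these observations are the
scattering relation and the lens data, which are closely tied to the
boundary rigidity problem of Michel \cite{michel}. If the boundary is
strictly convex and no trajectory is trapped, then the exit point
depends smoothly on the entrance point. In general a trajectory may
graze the boundary, infinitely often and to infinite order, and the
exit point is not even continuous. For this reason, results which
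recover a smooth structure from such data have carried extra
hypotheses on the grazing trajectories. We remove these hypotheses in
two problems.
\medskip

The first problem is holography. A vector field on a compact manifold
with boundary is traversing if each trajectory is a closed segment or
a point. Katz's Holography Theorem \cite{katz1} concerns traversing
fields which are boundary generic. It says that a diffeomorphism of
boundaries which conjugates the causality maps extends to a
\emph{homeomorphism} sending trajectories to trajectories. The
extension is known to be a diffeomorphism under the additional
Property A of \cite[defn.\ 2.1]{katz3}: each trajectory is transversal
to the boundary somewhere, or is a single point of quadratic tangency.
Katz conjectured that the extension is always smooth (see the comment
after \cite[thm.\ 1.1]{katz2}).

The second problem is boundary determination. Do the scattering data
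of a Riemannian manifold determine the Taylor series of its metric at
the boundary? For a convex boundary the Taylor series is determined by
short geodesics, see \cite{lsu}, and \cite{zhou} treats all
non-concave points. Short geodesics are not available at a concave
point. There, the best result that we know is due to Stefanov and
Uhlmann \cite[sec.\ 3]{su}. They recover the jet at $y_{0}$ from the
lens data if some geodesic tangent to the boundary at $y_{0}$ has
finite length and meets the boundary at no point conjugate to $y_{0}$.
This hypothesis is inherited by the rigidity theorem of Vargo
\cite{vargo}, and it also appears in the recent Lorentzian version
\cite[sec.\ 5]{yi_zhang}. On the other side, Zhou \cite{zhou} found
surfaces with the same lens data and different jets, in which the
tangent geodesics have infinite length. These results leave open
whether conjugate points are a real obstruction, and in particular
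whether the jet is determined for all non-trapping manifolds.

Our results (see Section \ref{section_results}) are five theorems and
two examples. We describe them briefly.

Theorem \ref{transport} is the basis of the others. It says that a
smooth function on the boundary extends to a smooth first integral as
soon as it takes equal values at the two ends of every transversal
trajectory. The only assumption on the contact with the boundary is
that the normal component of the field has $0$ as a regular value (see
Definition \ref{regular}). This is the first of the conditions which
define a boundary generic field, and it is automatic for geodesic
flows. For geodesic flows with strictly convex boundary, the theorem
goes back to Pestov and Uhlmann \cite{pestov_uhlmann}. A related
regularity result without convexity, for solutions with zero boundary
values, is in \cite[sec.\ 8]{paternain_salo}.

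Theorems \ref{conjugacy} and \ref{holography} extend a boundary
diffeomorphism to a smooth conjugacy and to a smooth orbit
equivalence, respectively. The second one proves Katz's conjecture,
for a class of fields larger than the conjectured one. Examples
\ref{quartic} and \ref{holes} show that its hypotheses are needed.

Theorem \ref{jets} removes the condition on conjugate points from the
theorem of Stefanov and Uhlmann. If both tangent geodesics have finite
length, it does not use travel times either. By Zhou's examples, the
remaining condition of finite length cannot be dropped. Theorem
\ref{geodesic} then shows that non-trapping manifolds with the same
lens data have smoothly conjugate geodesic flows, whatever the shape
of the boundary. We make no claim about the determination of the
metric in the interior.

The proof of Theorem \ref{transport} uses no normal form for the
tangencies. We show that the derivative of an invariant boundary
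function is again an invariant boundary function, and we iterate.
Dividing by a Jacobian and iterating is a classical method for
composite functions, going back to Whitney \cite{whitney} and Glaeser
\cite{glaeser}. The work here is to show that the division is possible
and that the quotient is constant along every grazing trajectory.

Section \ref{section_preliminaries} fixes the notation, and Section
\ref{section_results} states the results. Sections
\ref{section_transport}, \ref{section_holography} and
\ref{section_geodesic} contain the proofs.

%----------------------------------------------------------------------
\section{Preliminaries}\label{section_preliminaries}

Smooth means $C^{\infty}$ up to the boundary. Let $X$ be a compact
smooth manifold with boundary, of dimension $n+1 \geq 2$, and let $V$
be a smooth vector field on $X$. Embed $X$ in a closed manifold $N$ of
the same dimension, extend $V$ to $N$, and denote its flow by
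$\phi_{t}$. Choose $z \in C^{\infty}(N)$ with $0$ as a regular value
such that $X = \{z \geq 0\}$ and $\partial X = \{z = 0\}$. Put
$\rho = Vz$ and
\[
\din X = \{a \in \partial X \mid \rho(a) > 0\}, \qquad
Z = \{a \in \partial X \mid \rho(a) = 0\}.
\]
Thus $Z$ is the set where $V$ is tangent to the boundary.

\begin{definition}\label{regular}
The field $V$ has regular tangencies if $0$ is a regular value of
$\rho|_{\partial X}$.
\end{definition}

This does not depend on $z$, and it is preserved when $V$ is
multiplied by a positive function. It implies that $Z$ is a closed
submanifold of dimension $n-1$, or is empty. It does not bound the
order of contact of a trajectory with $\partial X$, nor the number of
contacts. We call $a \in Z$ a \emph{fold} if $V\rho(a) \neq 0$. Denote
the set of folds by $Z_{1}$, and put $Z_{2} = Z - Z_{1}$. Then $Z_{2}$
is the set of points of $Z$ where $V$ is tangent to $Z$.

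\begin{definition}\label{trajectory}
For $p \in X$, let $I_{p}$ be the component of $0$ in $\{t \mid
\phi_{t}(p) \in X\}$. The trajectory of $p$ is $\gamma_{p} =
\{\phi_{t}(p) \mid t \in I_{p}\}$. It is finite if $I_{p}$ is compact.
Denote the union of the finite trajectories by $X^{\fin}$. The field
$V$ is traversing if $X^{\fin} = X$.
\end{definition}

So a trajectory continues through a tangency for as long as it stays
in $X$. It may be a single point, and it does not depend on the
extension of $V$. Put $\ell(p) = \sup I_{p}$. If $\ell(p) < \infty$,
we call $\phi_{\ell(p)}(p) \in \partial X$ the terminal point of
$\gamma_{p}$. In this case there are times $t > \ell(p)$, arbitrarily
close to $\ell(p)$, with $\phi_{t}(p) \notin X$. Hence $\ell$ is upper
semicontinuous. The same holds for $-V$, so $X^{\fin}$ is open.

\begin{definition}\label{data}
A chord is a finite trajectory which does not meet $Z$. It meets
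$\partial X$ exactly at an entrance point $a \in \din X$ and at its
terminal point $b = \phi_{\ell(a)}(a)$. The scattering relation
$\mathcal{S}$ is the set of these pairs $(a,b)$. The lens data
$\mathcal{L}$ is the set of the triples $(a,b,\ell(a))$.
\end{definition}

\begin{definition}\label{order}
For $a, b \in \partial X$, write $a \prec b$ if $b = \phi_{t}(a)$ for
some positive $t \in I_{a}$. We call $\prec$ the causal order.
\end{definition}

A \emph{first integral} is a function which is constant on
trajectories. We construct first integrals in the following
coordinates.

\begin{definition}\label{box_definition}
Let $J$ be a compact interval and $D \subseteq \R^{n}$ an open ball
centered at $0$. Suppose $J \times \overline{D}$ is embedded in $N$,
with coordinates $(t,x)$, so that $V = \partial_{t}$ and $\partial J
\times \overline{D}$ is disjoint from $X$. Then $B = X \cap (J \times
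D)$ is called a box.
\end{definition}

A box is open in $X$ and is a union of finite trajectories. The map
$x: Z \cap B \longrightarrow D$ is proper.

\begin{lemma}\label{box}
Every neighborhood in $X$ of a finite trajectory $\gamma$ contains a
box $B \supseteq \gamma$ with $x = 0$ on $\gamma$.
\end{lemma}
\begin{proof}
Let $p \in \gamma$. Since $\gamma$ is finite, $t \mapsto \phi_{t}(p)$
is an injective immersion on $I_{p}$, hence on a slightly larger
interval. Choose such an interval $J$ whose ends are mapped outside
$X$. Then flow a small disk transversal to $V$ at $p$.
\end{proof}

If $B$ is a box and $\chi \in C_{c}^{\infty}(D)$, then $\chi(x)$,
extended by zero, is a smooth first integral on $X$. By Lemma
\ref{box}, we obtain three facts.

(F1). Smooth first integrals separate finite trajectories.

(F2). At a point of $X^{\fin}$, their differentials span the
annihilator of $V$.

(F3). Suppose $V$ is traversing. From any covering by boxes we can
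select finitely many boxes $B_{k}$, and find smooth first integrals
$\chi_{k} \geq 0$ with compact support in $B_{k}$ and $\sum \chi_{k} =
1$.

\begin{lemma}\label{chords}
Suppose $V$ has regular tangencies. Then the union of the chords is
open and dense in $X^{\fin}$, and $\ell$ is smooth on it. The entrance
points of chords are dense in $\din X \cap X^{\fin}$.
\end{lemma}
\begin{proof}
A small box around a chord misses $Z$. This gives openness, and the
Implicit Function Theorem gives smoothness. In any box $B$, the set
$x(Z \cap B) \subseteq D$ has measure zero since $\dim Z = n-1$. A
point of $B$ whose $x$-coordinate is outside this set lies on a chord.
Both density statements follow, because $x$ is an open map on the
interior of $B$ and on $\din X \cap B$.
\end{proof}

Now let $(M,g)$ be a compact Riemannian manifold with boundary, of
dimension at least $2$. Let $X = S^{*}M$ be its unit cotangent bundle
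and $V$ the geodesic vector field. We call $M$ \emph{non-trapping} if
$V$ is traversing. Use boundary normal coordinates $(y,r)$, where $r$
is the distance to $\partial M$, with dual coordinates $(\eta,\rho)$.
The dual metric is $\rho^{2} + q(y,r,\eta)$, where $q$ is a quadratic
form in $\eta$, and
\begin{equation}\label{hamilton}
V = \rho\, \partial_{r} - \tfrac{1}{2} (\partial_{r} q)\,
\partial_{\rho} + \tfrac{1}{2} \big( \partial_{\eta} q \cdot
\partial_{y} - \partial_{y} q \cdot \partial_{\eta} \big).
\end{equation}
Take $z = r$ near the boundary. Then $Vz = \rho$, in agreement with
our notation. At a point of $Z = S^{*}\partial M$, the vector
$\partial_{\rho}$ is tangent to $\partial X$. Thus \emph{every
geodesic vector field has regular tangencies}.

We mark the objects of a second manifold by primes. We say that
$(M,g)$ and $(M',g')$ have \emph{the same boundary} if an isometry
between $\partial M$ and $\partial M'$ is given. We then identify
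$\partial X$ with $\partial X'$ by the coordinates $(y,\eta,\rho)$, so
that $\mathcal{S} = \mathcal{S}'$ and $\mathcal{L} = \mathcal{L}'$
make sense. These sets are contained in the data used in \cite{su} and
\cite{zhou}, which also record geodesics that return tangentially.

%----------------------------------------------------------------------
\section{Main Results}\label{section_results}

\subsection{Smooth Solutions}
The first theorem allows trapped trajectories outside the set
$\Omega$.

\begin{theorem}[Smooth Solutions]\label{transport}
Suppose $V$ has regular tangencies, and $\Omega \subseteq X$ is an
open set which is a union of finite trajectories. Let $f \in
C^{\infty}(\Omega)$ and $h \in C^{\infty}(\Omega \cap \partial X)$.
Then the following are equivalent.

(1). There exists $u \in C^{\infty}(\Omega)$ with $Vu = f$ and
$u|_{\Omega \cap \partial X} = h$.

(2). For every chord in $\Omega$, with entrance point $a$ and terminal
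point $b$,
\[
h(b) - h(a) = \int_{0}^{\ell(a)} f(\phi_{t}(a))\, dt .
\]

The solution $u$ is unique.
\end{theorem}

In particular, on any non-trapping Riemannian manifold, a smooth
function on $S^{*}M$ whose integrals over the chords vanish is $Vu$
for a smooth $u$ vanishing on the boundary.

\subsection{Holography}
In the next two theorems, $V$ and $V'$ are traversing vector fields
with regular tangencies on $X$ and $X'$, and $\psi: \partial X
\longrightarrow \partial X'$ is a diffeomorphism.

\begin{theorem}[Smooth Conjugacy]\label{conjugacy}
Suppose $\psi \times \psi \times \mathrm{Id}$ maps $\mathcal{L}$ onto
$\mathcal{L}'$. Then $\psi$ extends uniquely to a diffeomorphism
$\Psi: X \longrightarrow X'$ with $\Psi_{*} V = V'$.
\end{theorem}

\begin{theorem}[Smooth Holography]\label{holography}
Suppose $a \prec b$ if and only if $\psi(a) \prec \psi(b)$. Then
$\psi$ extends to a diffeomorphism $\Psi: X \longrightarrow X'$ which
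maps oriented trajectories onto oriented trajectories.
\end{theorem}

\begin{remark}
A boundary generic field in the sense of \cite[sec.\ 2]{katz1} has
regular tangencies, and each of its finite trajectories meets
$\partial X$ in a finite set. The causality map sends a point of this
set to the next one. So a diffeomorphism which conjugates the
causality maps satisfies the hypothesis of Theorem \ref{holography}.
Thus Katz's conjecture is true. The theorem also applies to all
non-trapping geodesic flows, whereas the geodesic version in
\cite{katz4} needs a generic metric.
\end{remark}

\begin{example}[Irregular Tangencies]\label{quartic}
Theorems \ref{transport} and \ref{holography} fail for $V =
\partial_{t}$ on $X = \{t^{4} + x^{2} \leq 1\} \subseteq \R^{2}$.
\end{example}

\begin{example}[Order of Tangencies]\label{holes}
In Theorem \ref{holography}, it is not enough that $\psi \times \psi$
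maps $\mathcal{S}$ onto $\mathcal{S}'$.
\end{example}

\subsection{Geodesic Flows}
In the next two theorems, $(M,g)$ and $(M',g')$ are compact Riemannian
manifolds with the same boundary. We say that their \emph{jets agree}
at $y \in \partial M$ if, for all $k \geq 0$, the quadratic forms
$\partial_{r}^{k} q(y,0,\cdot)$ and $\partial_{r}^{k} q'(y,0,\cdot)$
are equal.

\begin{theorem}[Boundary Determination]\label{jets}
Let $a = (y_{0},\eta_{0}) \in S^{*}\partial M$, and suppose the
maximal geodesic of $M$ through $a$ has finite length. Assume one of
the following.

(1). $\mathcal{S} = \mathcal{S}'$, and the maximal geodesic of $M'$
through $a$ has finite length.

(2). $\mathcal{L} = \mathcal{L}'$.

Then the jets of $g$ and $g'$ agree in a neighborhood of $y_{0}$ in
$\partial M$.
\end{theorem}

Thus two non-trapping manifolds with the same scattering relation have
the same jets at every boundary point. With travel times, it is enough
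that one of them is non-trapping.

\begin{theorem}[Conjugacy of Geodesic Flows]\label{geodesic}
Suppose $M$ and $M'$ are non-trapping and $\mathcal{L} =
\mathcal{L}'$. Then we have the following.

(1). There is a diffeomorphism $\Psi: S^{*}M \longrightarrow S^{*}M'$
which is the identity on the boundary, conjugates the geodesic flows,
and preserves the Liouville forms.

(2). Suppose $M$ is a domain in a closed Riemannian manifold $P$. Form
$P'$ by replacing $M$ with $M'$, glued along boundary normal
coordinates. Then the metric of $P'$ is smooth, and $\Psi$, extended
by the identity, is a smooth conjugacy between the geodesic flows of
$P$ and $P'$.
\end{theorem}

%----------------------------------------------------------------------
\section{Smooth Solutions}\label{section_transport}

In this section $V$ has regular tangencies, and $\Omega$ is an open
union of finite trajectories. Denote by $\mathcal{A}(\Omega)$ the set
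of $h \in C^{\infty}(\Omega \cap \partial X)$ which take equal values
at the two ends of every chord in $\Omega$.

\subsection{Preparation Lemmas}
We first tilt a grazing trajectory into $X$. For geodesics, tilting
and passing to a limit of the exit points is a device of Stefanov and
Uhlmann \cite[sec.\ 3]{su}. We need the fact that the tilted
trajectory stays inside for a uniform time.

\begin{lemma}\label{tilt}
There exists $\delta > 0$ with the following property. Each $a \in Z$
is a limit of points $a_{\epsilon} \in \din X$ such that
$z(\phi_{t}(a_{\epsilon})) > z(\phi_{t}(a))$ for $0 < t \leq \delta$.
\end{lemma}
\begin{proof}
By Definition \ref{regular}, there is a vector field $W$ on $\partial
X$ with $W\rho = 1$ on $Z$. Let $\epsilon \mapsto a_{\epsilon}$ be its
integral curve through $a$. Since $z(a_{\epsilon}) = 0$, we have
\[
z(\phi_{t}(a_{\epsilon})) = t\, G(t,\epsilon,a)
\]
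with $G$ smooth and $G(0,\epsilon,a) = \rho(a_{\epsilon})$. Thus
$\partial_{\epsilon} G(0,0,a) = 1$ for $a \in Z$. As $Z$ is compact,
there is $\delta > 0$ such that $\partial_{\epsilon} G > 0$ whenever
$|t| \leq \delta$, $|\epsilon| \leq \delta$ and $a \in Z$. Hence
$G(t,\epsilon,a) > G(t,0,a)$ for $0 \leq t \leq \delta$ and $0 <
\epsilon \leq \delta$. For $t = 0$ this says $a_{\epsilon} \in \din
X$. For $t > 0$ it is the desired inequality.
\end{proof}

For $m > 0$, define
\begin{equation}\label{window}
E(m) = \{a \in \din X \mid z(\phi_{t}(a)) > 0 \text{ for } 0 < t \leq
m\}.
\end{equation}
This set is open in $\partial X$, because $z(\phi_{t}(a))/t$ extends
continuously to $[0,m] \times \partial X$ with value $\rho(a)$ at $t =
0$. By Lemma \ref{tilt}, a point $a \in Z$ with $\ell(a) > 0$ lies in
the closure of $E(\min\{\delta,\ell(a)\})$.

\begin{lemma}\label{continuous}
Each $h \in \mathcal{A}(\Omega)$ extends uniquely to a first integral
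$H$ on $\Omega$. This extension is continuous, and it is smooth on the
union of the chords.
\end{lemma}
\begin{proof}
Let $a \in \Omega \cap \partial X$. We show that $h(a)$ equals the
value of $h$ at the terminal point of $\gamma_{a}$. We may assume
$\ell(a) > 0$, so that $\rho(a) \geq 0$. If $a \in Z$, put $m =
\min\{\delta,\ell(a)\}$. Otherwise choose $m > 0$ with $a \in E(m)$.
In both cases $a$ is in the closure of the open set $E(m)$.

By Lemma \ref{chords}, there are entrance points $a_{j} \in E(m) \cap
\Omega$ of chords with $a_{j} \rightarrow a$. We have $\ell(a_{j}) >
m$, and $\limsup \ell(a_{j}) \leq \ell(a)$. Passing to a subsequence,
we get $\ell(a_{j}) \rightarrow s \in [m,\ell(a)]$. Then $\phi_{s}(a)
\in \gamma_{a} \cap \partial X$ and
\[
h(\phi_{s}(a)) = \lim h(\phi_{\ell(a_{j})}(a_{j})) = \lim h(a_{j}) =
h(a).
\]
If $s < \ell(a)$, then $t \mapsto z(\phi_{t}(a))$ has a local minimum
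at $s$. So $\phi_{s}(a) \in Z$, and we repeat the argument from this
point. Each repetition either reaches the terminal point or advances
by at least $\delta$. Hence we reach the terminal point in finitely
many steps.

Therefore $H(p) = h(\phi_{\ell(p)}(p))$ is the unique first integral
extending $h$. It is smooth on the union of the chords by Lemma
\ref{chords}. Suppose $p_{j} \rightarrow p$ in $\Omega$. Every
subsequence has a further subsequence along which $\ell(p_{j})
\rightarrow s \in [0,\ell(p)]$. Along it, $H(p_{j})$ tends to
$h(\phi_{s}(p)) = H(p)$. So $H$ is continuous.
\end{proof}

The following is the key lemma. Its statement makes sense because $V$
is tangent to $\partial X$ at the points of $Z$.

\begin{lemma}\label{vanishing}
If $h \in \mathcal{A}(\Omega)$, then $dh(V) = 0$ on $Z \cap \Omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{box}, we may assume that $\Omega$ is a box $B$. Extend
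$h$ smoothly to $J \times D$, and denote the extension by $\tilde{h}$.
By continuity, it suffices to show that $V\tilde{h} = 0$ on a dense
subset of $Z \cap B$.

First, suppose $a$ is in the interior of $Z_{2}$ relative to $Z$. Near
$a$, the field $V$ is tangent to $Z$. So $\phi_{t}(a) \in Z$ for small
$|t|$, and $h(\phi_{t}(a))$ is constant by Lemma \ref{continuous}.
Thus $V\tilde{h}(a) = 0$. All other points of $Z$ are limits of folds.

Second, call a fold \emph{good} if its trajectory does not meet
$Z_{2}$. We claim that good folds are dense in $Z_{1} \cap B$. The
kernel of $dx$ is $\R V$. So $x|_{Z}$ is an immersion at each point of
$Z_{1} \cap B$, and it is not an immersion at any point of $Z_{2} \cap
B$. Given a fold, choose a neighborhood $O \subseteq Z_{1}$ of it, an
open set $D_{0} \supseteq x(O)$ in $D$, and a smooth map $\pi: D_{0}
\longrightarrow O$ with $\pi \circ x = \mathrm{Id}$ on $O$. Suppose $a
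\in O$ is not good. Then $x(a) = x(b)$ for some $b \in Z_{2} \cap B$.
Hence $a$ is a critical value of
\[
\pi \circ x: Z \cap B \cap x^{-1}(D_{0}) \longrightarrow O,
\]
which is a map between manifolds of dimension $n-1$. Sard's Theorem
proves the claim.

Third, let $a$ be a good fold. Each point of $\gamma_{a} \cap \partial
X$ is a transversal point or a good fold, so this set is finite. We
prove $V\tilde{h}(a) = 0$ by induction on the number of its points
which come after $a$. Put $\kappa = V\rho(a) \neq 0$. Choose a smooth
curve $a(s)$ in $\partial X$ with $a(0) = a$ and $\dot{a}(0) = V(a)$.
Then
\begin{equation}\label{curve}
x(a(s)) = x(a) + O(s^{2}), \qquad \rho(a(s)) = \kappa s + O(s^{2}).
\end{equation}
Let $c(s)$ be the terminal point of the trajectory of $a(s)$. We have
$h(c(s)) = h(a(s))$ by Lemma \ref{continuous}, and $x(c(s)) =
x(a(s))$.

Case (a): $\kappa < 0$. Then $\gamma_{a} = \{a\}$. For small $s < 0$
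we have $a(s) \in \din X$, so $\ell(a(s)) > 0$. Moreover $\ell(a(s))
\rightarrow 0$ as $s \rightarrow 0$, by upper semicontinuity. By
Rolle's Theorem, $V\tilde{h}$ vanishes somewhere between $a(s)$ and
$c(s)$. Letting $s \rightarrow 0$, we get $V\tilde{h}(a) = 0$.

Case (b): $\kappa > 0$. For small $s > 0$ we have $\rho(a(s)) > 0$,
and $\rho$ increases along the flow in a fixed neighborhood of $a$.
Hence $\ell(a(s))$ has a positive lower bound. So, along some sequence
$s \rightarrow 0^{+}$, the points $c(s)$ converge to a point $b \in
\gamma_{a} \cap \partial X$ with $a \prec b$. We restrict $s$ to this
sequence. Put $\Delta = t(c(s)) - t(b)$, which tends to $0$. By
(\ref{curve}), $x(c(s)) - x(b) = O(s^{2})$. Taylor's formula at $b$
gives
\begin{align*}
0 = z(c(s)) &= \rho(b) \Delta + \tfrac{1}{2} V\rho(b) \Delta^{2} +
O(|\Delta|^{3} + s^{2}), \\
h(c(s)) - h(b) &= V\tilde{h}(b) \Delta + O(\Delta^{2} + s^{2}).
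\end{align*}
If $b$ is transversal, the first line gives $\Delta = O(s^{2})$. If
$b$ is a fold, it gives $\Delta = O(s)$, and $V\tilde{h}(b) = 0$ by
induction. In both cases $h(c(s)) - h(b) = O(s^{2})$. Since $h(b) =
h(a)$ by Lemma \ref{continuous}, we obtain $h(a(s)) - h(a) =
O(s^{2})$. Dividing by $s$, we get $V\tilde{h}(a) = 0$.
\end{proof}

Now we can differentiate. In a box, write $\partial_{j} = \partial /
\partial x_{j}$.

\begin{lemma}\label{derivative}
Let $B$ be a box, $h \in \mathcal{A}(B)$, and $1 \leq j \leq n$. Then
there exists $h_{j} \in \mathcal{A}(B)$ such that the extensions $H$
and $H_{j}$ of Lemma \ref{continuous} satisfy $\partial_{j} H = H_{j}$
at every interior point of $B$.
\end{lemma}
\begin{proof}
Let $\tilde{h}$ be as above. By Lemma \ref{vanishing}, the restriction
of $V\tilde{h}$ to $B \cap \partial X$ vanishes on the zero set of
$\rho$. Since $0$ is a regular value of $\rho|_{\partial X}$, the
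quotient $V\tilde{h}/\rho$ extends smoothly to $B \cap \partial X$. So
we can define a smooth function on $B \cap \partial X$ by
\begin{equation}\label{division}
h_{j} = \partial_{j} \tilde{h} - (\partial_{j} z)\,
\frac{V\tilde{h}}{\rho}.
\end{equation}

Away from $Z$, the vector field $W_{j} = \partial_{j} - \rho^{-1}
(\partial_{j} z) V$ is tangent to $\partial X$, and $h_{j} = W_{j} h$.
Near a chord, $H$ is smooth and $VH = 0$. Hence $\partial_{j} H =
W_{j} H = h_{j}$ at both ends of the chord. Also, $\partial_{j} H$ is
constant along the chord, because $\partial_{j}$ commutes with $V$.
This proves that $h_{j} \in \mathcal{A}(B)$, and that $\partial_{j} H
= H_{j}$ on the union of the chords.

It remains to cross the grazing trajectories. Let $\hat{x}$ denote the
coordinates $x_{i}$ with $i \neq j$. Consider a compact segment
$[p,p']$ in the interior of $B$, parallel to $\partial_{j}$. We claim
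that
\begin{equation}\label{fundamental}
H(p') - H(p) = \int_{p}^{p'} H_{j}\, dx_{j}.
\end{equation}
Suppose first that $\hat{x}(p)$ is a regular value of $\hat{x}: Z \cap
B \longrightarrow \R^{n-1}$. Then its preimage is discrete and closed
in $Z \cap B$. Since $x|_{Z \cap B}$ is proper, only finitely many
points of the segment have their $x$-coordinate in $x(Z \cap B)$. All
other points of the segment lie on chords. As $H$ and $H_{j}$ are
continuous, (\ref{fundamental}) follows. Regular values are dense by
Sard's Theorem, and both sides of (\ref{fundamental}) are continuous
under translation of the segment. So (\ref{fundamental}) always holds,
which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{transport}}
\begin{proof}
Clearly (1) implies (2). The solution is unique because every finite
trajectory meets $\partial X$. Assume (2). By uniqueness, solutions on
different boxes agree on the overlaps. So it suffices to solve the
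problem on a box $B$ whose closure lies in $\Omega$.

Extend $f$ smoothly from $B$ to $J \times D$, and integrate it in $t$.
This gives a smooth $u_{0}$ with $Vu_{0} = f$ on $B$. Replacing $h$ by
$h - u_{0}$, we may assume $f = 0$ and $h \in \mathcal{A}(B)$.

Let $H$ be the extension given by Lemma \ref{continuous}. Then
$\partial_{t} H = 0$. By Lemma \ref{derivative}, each $\partial_{j} H$
is again the extension of an element of $\mathcal{A}(B)$. By
induction, all partial derivatives of $H$ exist in the interior of $B$
and extend continuously to $B$. Hence $H$ is smooth up to the
boundary, and we take $u = H$.
\end{proof}

%----------------------------------------------------------------------
\section{Holography}\label{section_holography}

As in Katz's construction \cite{katz1}, we locate a point of $X$ by
its trajectory and by the value of a Lyapunov function. Theorem
\ref{transport} makes the resulting map smooth. When $V$ is
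traversing, that theorem says that $\mathcal{A}(X)$ is exactly the set
of boundary values of smooth first integrals. Also, by (F3), there is
a smooth function $\tau$ on $X$ with $V\tau = 1$. Indeed, we can take
$\tau = \sum \chi_{k} t_{k}$, where $t_{k}$ is the coordinate $t$ of
$B_{k}$.

\subsection{Proof of Theorem \ref{conjugacy}}
\begin{proof}
Since $\psi \times \psi$ maps $\mathcal{S}$ onto $\mathcal{S}'$, we
have $\psi^{*} \mathcal{A}(X') = \mathcal{A}(X)$. By Theorem
\ref{transport} and (F1), two points of $\partial X$ lie on the same
trajectory if and only if every element of $\mathcal{A}(X)$ takes the
same value at them. The same is true in $X'$. So there is a bijection
$\gamma \mapsto \gamma'$ of trajectories with $\psi(\gamma \cap
\partial X) = \gamma' \cap \partial X'$.

Choose a smooth $\tau'$ on $X'$ with $V'\tau' = 1$. The hypothesis on
the lens data says that $f = 1$ and $h = \tau' \circ \psi$ satisfy (2)
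of Theorem \ref{transport}. Thus there is a smooth $\tau$ on $X$ with
$V\tau = 1$ and $\tau|_{\partial X} = \tau' \circ \psi$.

The function $\tau$ maps $\gamma$ bijectively onto the convex hull of
$\tau(\gamma \cap \partial X)$, and $\tau'$ maps $\gamma'$ bijectively
onto the same interval. For $p \in \gamma$, define $\Psi(p)$ to be the
point of $\gamma'$ where $\tau'$ equals $\tau(p)$. Then $\Psi$ is a
bijection which extends $\psi$ and conjugates the flows.

We have $\tau' \circ \Psi = \tau$. If $I'$ is a smooth first integral
on $X'$, then $I' \circ \Psi$ is a first integral whose boundary
values lie in $\mathcal{A}(X)$. So it is smooth, by Theorem
\ref{transport}. The function $\tau'$ and the functions $I'$ separate
the points of the compact space $X'$. Hence they generate its
topology, and $\Psi$ is continuous. By (F2), they also provide local
coordinates near each point. Hence $\Psi$ is smooth. The same argument
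applies to $\Psi^{-1}$. Finally, $\Psi$ is unique because every
trajectory meets the boundary.
\end{proof}

\subsection{Proof of Theorem \ref{holography}}
Assume the hypothesis of the theorem. Fix a smooth $\tau'$ on $X'$
with $V'\tau' = 1$, and put $h = \tau' \circ \psi$. Then
\begin{equation}\label{monotone}
a \prec b \ \Longrightarrow \ h(a) < h(b).
\end{equation}

\begin{lemma}\label{positive}
We have $\psi(Z) = Z'$, and $dh(V) > 0$ on $Z$.
\end{lemma}
\begin{proof}
By Lemma \ref{continuous}, $\mathcal{A}(X)$ consists of the smooth
functions which take equal values at $a$ and $b$ whenever $a \prec b$.
So $\psi^{*} \mathcal{A}(X') = \mathcal{A}(X)$. By Theorem
\ref{transport} and (F2), the common kernel at $a \in \partial X$ of
the differentials of these functions is $\R V(a) \cap T_{a} \partial
X$. Hence $\psi(Z) = Z'$, and $d\psi(V) = \lambda V'$ on $Z$ for a
continuous function $\lambda$ without zeros. Since $dh(V) = \lambda$,
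it suffices to show that $\lambda \geq 0$ on a dense subset of $Z$.

If $a$ is in the interior of $Z_{2}$ relative to $Z$, then
$\phi_{t}(a) \in Z$ for small $|t|$. So $\lambda(a) \geq 0$ by
(\ref{monotone}).

It remains to consider a fold $a$. A point $b \in \partial X - Z$ lies
in $\din X$ if and only if $b \prec c$ for some $c$. Thus $\psi(\din
X) = \din X'$. The functions $\rho' \circ \psi$ and $\rho$ on
$\partial X$ therefore have the same sign, and both have $0$ as a
regular value. So $\rho' \circ \psi = \mu \rho$ with $\mu$ smooth and
positive. Differentiating along $V$ at $a$, we get
\[
\lambda(a)\, V'\rho'(\psi(a)) = \mu(a)\, V\rho(a).
\]
In particular, $\psi(a)$ is a fold. At a fold, $V\rho < 0$ if and only
if the trajectory is a single point, that is, if and only if the fold
is comparable to no point in the causal order. This property is
preserved by $\psi$. Thus $V'\rho'(\psi(a))$ and $V\rho(a)$ have the
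same sign, and $\lambda(a) > 0$.
\end{proof}

\begin{lemma}\label{lyapunov}
The function $h$ extends to a smooth function $\tau$ on $X$ with
$V\tau > 0$.
\end{lemma}
\begin{proof}
Let $\tilde{h}$ be a smooth extension of $h$, and put $w = \tilde{h} +
A z \rho$ for a constant $A$. On $\partial X$ we have $w = h$ and $Vw
= V\tilde{h} + A\rho^{2}$. By Lemma \ref{positive} and compactness, we
can choose $A$ so large that $Vw > 0$ on $\partial X$.

Fix a trajectory $\gamma$ and a box around it. The set $\gamma \cap
\{Vw \leq 0\}$ is compact and misses $\partial X$. So it lies in
finitely many components of $\gamma - \partial X$. Each of these is an
open interval with ends $a \prec b$. We have $w(a) < w(b)$ by
(\ref{monotone}), and $Vw > 0$ near $a$ and $b$. Choose a positive
smooth function on this interval which equals $Vw$ near the ends and
has integral $w(b) - w(a)$, and integrate it. Doing this on each of
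these components, we obtain a smooth function $k(t)$, compactly
supported in their union, with $V(w + k) > 0$ on $\gamma$.

On a smaller box $B$ around $\gamma$, the function $\tau_{B} = w +
k(t)$ satisfies $V\tau_{B} > 0$ and equals $h$ on $B \cap \partial X$.
Apply (F3) to these boxes, and put $\tau = \sum \chi_{i}
\tau_{B_{i}}$. Since $V\chi_{i} = 0$, this function has the desired
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holography}]
Take $\tau$ from Lemma \ref{lyapunov}, and replace $V$ by $V/V\tau$.
This field is traversing, has regular tangencies, and has the same
oriented trajectories. Since $\psi$ preserves the causal order and
$\psi(Z) = Z'$, the map $\psi \times \psi$ sends $\mathcal{S}$ onto
$\mathcal{S}'$. The chord from $a$ to $b$ now takes the time
\[
\tau(b) - \tau(a) = \tau'(\psi(b)) - \tau'(\psi(a)).
\]
This is the time taken by the corresponding chord of $V'$. Theorem
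\ref{conjugacy} completes the proof.
\end{proof}

\subsection{Proofs of Examples \ref{quartic} and \ref{holes}}
\begin{proof}[Proof of Example \ref{quartic}]
The function $t^{2}$ belongs to $\mathcal{A}(X)$. Its extension to a
first integral is $\sqrt{1 - x^{2}}$, which is not smooth. So Theorem
\ref{transport} fails.

Let $X'$ be the unit disk with $V' = \partial_{t}$, and let $\psi:
\partial X \longrightarrow \partial X'$ be the radial projection. It
is a diffeomorphism which commutes with $t \mapsto -t$ and preserves
the sign of $t$. So it preserves the causal order. Suppose it had an
extension $\Psi$ as in Theorem \ref{holography}. Then $x \circ \Psi =
F(x)$, where $F$ is the smooth function obtained by restricting to $t
= 0$. On $\partial X$ near $(0,1)$, this gives $x \circ \psi =
F(\sqrt{1 - t^{4}}) = 1 + O(t^{4})$. However, there $x \circ \psi = 1
- \frac{1}{2} t^{2} + O(t^{4})$.
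\end{proof}

\begin{proof}[Proof of Example \ref{holes}]
Start with the closed disk of radius $10$ about the origin of the
$(t,x)$-plane, with the field $\partial_{t}$. Obtain $X$ by removing
the open unit disks centered at $(-2,1)$ and $(2,-1)$. Obtain $X'$ by
removing those centered at $(2,1)$ and $(-2,-1)$. All tangencies are
folds, and they are regular. Let $\psi$ be the identity on the outer
circle and a translation in $t$ on each inner circle. No chord meets
both inner circles, so $\psi \times \psi$ maps $\mathcal{S}$ onto
$\mathcal{S}'$. The trajectory $x = 0$ touches both of them, in
opposite orders in $X$ and $X'$. Thus no homeomorphism extending
$\psi$ maps this trajectory onto a trajectory.
\end{proof}

%----------------------------------------------------------------------
\section{Geodesic Flows}\label{section_geodesic}

\subsection{A Remark on the Literature}
Stefanov and Uhlmann \cite[sec.\ 3]{su} differentiate the eikonal
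equation of a travel time function repeatedly in the normal direction.
They observe that, at a tangent direction, the highest derivative of
the travel time drops out. The absence of conjugate points is what
makes their travel time function smooth. Lemma \ref{recursion} below
carries their recursion over to the transport equation of a first
integral. This function lives on the cotangent bundle, where conjugate
points produce no singularity.

Our hypotheses differ from theirs in two further respects. They use
the data only near the covector $a$, while we use the chords which end
near any boundary point of the geodesic through $a$. Also, they
recover the induced metric on the boundary, which we take as given.

\subsection{Proof of Theorem \ref{jets}}
In this subsection, $V$ and $V'$ also denote the fields
(\ref{hamilton}) on the whole cotangent bundles. Near the boundary we
write both in the coordinates $(y,r,\eta,\rho)$. We have $q = q'$ at
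$r = 0$, and $a = (y_{0},0,\eta_{0},0)$.

\begin{lemma}\label{recursion}
Suppose $I$ and $I'$ are smooth functions near $a$ in $\{r \geq 0\}$
such that $VI = 0$, $V'I' = 0$, $I = I'$ on $\{r = 0\}$, and
$\partial_{\rho} I(a) \neq 0$. Then the jets of $g$ and $g'$ agree
near $y_{0}$.
\end{lemma}
\begin{proof}
Work on a product neighborhood of $a$ on which $\partial_{\rho} I'
\neq 0$. Put $u = I - I'$. We prove by induction that $u$ and $q' - q$
are $O(r^{k})$ for all $k \geq 1$. This holds for $k = 1$. Suppose
\[
u = r^{k} u_{k}(y,\eta,\rho) + O(r^{k+1}), \qquad q' - q = r^{k}
c(y,\eta) + O(r^{k+1}).
\]
We have $Vu = -VI' = (V' - V)I'$. By (\ref{hamilton}),
\[
Vu = k r^{k-1} \rho\, u_{k} + O(r^{k}), \qquad (V' - V)I' =
-\tfrac{k}{2} r^{k-1} c\, \partial_{\rho} I' + O(r^{k}).
\]
Therefore
\[
2 \rho\, u_{k} = -c\, \partial_{\rho} I'|_{r=0}.
\]
Setting $\rho = 0$ gives $c = 0$. Since $c$ does not depend on $\rho$,
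we then have $\rho u_{k} = 0$ everywhere, so $u_{k} = 0$. This
completes the induction. A quadratic form which vanishes on an open
set is zero, so the jets agree.
\end{proof}

The next lemma reduces (2) of Theorem \ref{jets} to (1).

\begin{lemma}\label{finite}
If $\mathcal{L} = \mathcal{L}'$ and $a \in Z \cap X^{\fin}$, then $a
\in (X')^{\fin}$.
\end{lemma}
\begin{proof}
By time reversal, it suffices to show that $\ell'(a) < \infty$.
Suppose $\ell'(a) = \infty$. Let $\delta'$ be the constant of Lemma
\ref{tilt} for $V'$. Then $a$ is in the closure of the open set
$E'(\delta')$ (see (\ref{window})). Note that $\din X = \din X'$ and
$Z = Z'$. By Lemma \ref{chords}, there are points $a_{j} \in
E'(\delta')$, tending to $a$, which are entrance points of chords of
$V$.

Since $\mathcal{L} = \mathcal{L}'$, they are also entrance points of
chords of $V'$, with the same lengths $s_{j}$ and the same terminal
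points. Hence $s_{j} > \delta'$, and $\limsup s_{j} \leq \ell(a)$.
Passing to a subsequence, we obtain $s \in [\delta',\ell(a)]$ and
\[
b = \phi_{s}(a) = \phi'_{s}(a) \in \partial X.
\]
The trajectory of $V'$ continues through $b$ in both directions, so $b
\in Z$. Moreover $b \in X^{\fin}$, $\ell'(b) = \infty$ and $\ell(b)
\leq \ell(a) - \delta'$. Repeating this argument eventually makes
$\ell$ negative, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jets}]
By Lemma \ref{finite}, we may assume (1). At $a$, the vector
$\partial_{\rho}$ is tangent to $X$. It is not a multiple of $V(a)$,
whose $y$-component is nonzero. By (F2), there is a smooth first
integral $I$ on $X$ with $\partial_{\rho} I(a) \neq 0$.

The function $I|_{\partial X}$ takes equal values at the two points of
each pair in $\mathcal{S} = \mathcal{S}'$. Apply Theorem
\ref{transport} to $V'$, with $\Omega = (X')^{\fin}$ and $f = 0$. We
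get a smooth first integral $I'$ on $(X')^{\fin}$ with the same
boundary values as $I$. Its domain is a neighborhood of $a$.

Extend $I$ and $I'$ to functions which are homogeneous of degree $0$
in $(\eta,\rho)$. They are still first integrals. They still agree on
$\{r = 0\}$ near $a$, because $q = q'$ there. Now Lemma
\ref{recursion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{geodesic}}
\begin{proof}
(1). Theorem \ref{conjugacy} gives the conjugacy $\Psi$. Let $\alpha$
and $\alpha'$ be the Liouville forms, and put $\beta = \Psi^{*}
\alpha' - \alpha$. Then $\beta(V) = 0$, and $\beta$ is invariant under
the flow. It vanishes on $T\partial X$, since both Liouville forms
restrict to $\eta \cdot dy$ there. Hence $\beta = 0$ at the points of
$\din X$, and then along all chords. By Lemma \ref{chords}, $\beta =
0$.

(2). By Theorem \ref{jets}, the jets agree at every boundary point. So
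the metric of $P'$ is smooth, and the fields (\ref{hamilton}) of $g$
and $g'$ agree to infinite order along $\{r = 0\}$. Extend $\Psi$
homogeneously of degree $1$ to all nonzero covectors. It still
conjugates the flows, and it is the identity on $\{r = 0\}$.

Let $b$ range over $\{r = 0\}$ near a point where $\rho \neq 0$. The
maps $(t,b) \mapsto \phi_{t}(b)$ and $(t,b) \mapsto \phi'_{t}(b)$ are
local diffeomorphisms which agree to infinite order along $t = 0$. On
the side $r \geq 0$ we have $\Psi(\phi_{t}(b)) = \phi'_{t}(b)$. Thus
$\Psi$ agrees with the identity to infinite order at such points.
These points are dense in $\{r = 0\}$, so the same holds on all of
$\{r = 0\}$. Therefore the extensions of $\Psi$ and $\Psi^{-1}$ by the
identity are smooth. They intertwine the geodesic vector fields on
both sides of $\partial M$, which completes the proof.
\end{proof}

%----------------------------------------------------------------------
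\end{document}
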